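\documentclass[12pt]{amsart}
\usepackage{amssymb,amscd}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Orb}{\mathrm{Orb}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\map}{\mathrm{map}}
\newcommand{\infl}{\mathrm{inf}}
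\newcommand{\op}{\mathrm{op}}
\newcommand{\piA}{\pi^{\cA}_*}
\newcommand{\sm}{\wedge}
\newcommand{\lra}{\longrightarrow}
\newcommand{\SV}[1]{S^{\infty V(#1)}}
\newcommand{\Rt}{\widetilde{R}}

\begin{document}
\title[Weights and rational torus-equivariant spectra]{Weights and the algebraic model for rational torus-equivariant spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Greenlees and Shipley that, for a torus $G$ of any rank, rational $G$-spectra are Quillen equivalent to differential graded objects in the abelian category $\cA(G)$. Raising the morphisms of the orbit category to a fixed power defines a self-equivalence of rational $G$-spectra. Its eigenvalues allow us to pass directly from Greenlees's Adams resolutions to an equivalence of homotopy theories.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

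\part{Introduction}

\section{Overview}

\subsection{Preamble}
An Adams spectral sequence approximates a stable homotopy theory by the homological algebra of an abelian category. Even a very good approximation need not determine the homotopy theory. For example, maps between $KU$-modules are calculated by a spectral sequence with two rows, but $KU$-modules are not modelled by differential graded $\Z[u,u^{-1}]$-modules, because $KU$ has non-zero $k$-invariants.

Over the rationals there is a classical way to rule out such hidden structure. One looks for a symmetry which acts on the homotopy groups in different degrees with different eigenvalues. We will see that rational torus-equivariant homotopy theory has a symmetry of this kind.

\subsection{Rational equivariant spectra}
Let $G$ be a torus of rank $r\geq 0$. Greenlees \cite{tnq1} constructed an abelian category $\cA(G)$ of finite injective dimension, a homology theory $\piA$ on rational $G$-spectra with values in $\cA(G)$, and an Adams spectral sequence based on it. He conjectured that the category $d\cA(G)$ of differential graded objects models rational $G$-spectra. The circle group is treated in \cite{qs1q} and \cite{BGKS}, and the conjecture for all tori was proved by Greenlees and Shipley \cite{GS}.

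\subsection{The classification theorem}
Our purpose is to give a new proof of their result \cite[Theorem 1.1]{GS}.

\begin{thm}\label{thm:main}
Let $G$ be a torus. The category $d\cA(G)$ has a model structure whose cofibrations are the monomorphisms and whose weak equivalences are the homology isomorphisms, and there is a zig-zag of Quillen equivalences
$$\mbox{$G$-spectra}/\Q\;\simeq_Q\; d\cA(G).$$
The homotopy categories are equivalent as triangulated categories, by an equivalence under which $\piA$ corresponds to homology.
\end{thm}

As in \cite{GS}, the theorem makes no assertion about monoidal structures.

\subsection{Outline of strategy}
The proof has four steps.
\begin{description}
\item[(1) The power operation (Section \ref{sec:power})]
Each non-empty morphism space of the orbit category of $G$ is a torus. Raising morphisms to the fourth power is a functor which fixes all objects and is a rational equivalence on morphism spaces. It induces a self-equivalence $\psi$ of rational $G$-spectra.
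\item[(2) Weights (Section \ref{sec:weights})]
The fourth power map multiplies $H^n(BG/H)$ by $2^n$. This gives a natural isomorphism $\piA(X)\cong\piA(\psi X)$ which commutes with suspension up to a factor of $2$.
\item[(3) Splitting (Subsection \ref{subsec:existence})]
It follows that $\psi$ multiplies maps of degree $n$ between injective $G$-spectra by $2^{-n}$. Taking fixed points of $\psi$ therefore makes their mapping spaces discrete. This lets us realize the injectives of $\cA(G)$ by a functor which commutes with suspension.
\item[(4) Rigidity (Subsection \ref{subsec:rigidity} and Section \ref{sec:models})]
When Adams resolutions are finite, such a functor determines the homotopy theory. In $d\cA(G)$ we obtain one by giving each injective the zero differential, so the two homotopy theories agree.
\end{description}

\subsection{Relationship to earlier work}
The only previous proof for arbitrary rank that we know is that of \cite{GS}. It writes the sphere as the homotopy limit of a punctured $(r+1)$-cube of commutative ring $G$-spectra, and passes to modules over this diagram. It then takes fixed points, moves to commutative DGAs, proves that the resulting diagram is formal, and identifies a cellularization of its module category with $d\cA(G)$. The first of these stages has since been put in a general setting by Balchin and Greenlees \cite{BG}.

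None of these stages occurs here. Ring spectra are needed only in the homotopy category, and we need no generators for the derived category of $\cA(G)$. The two proofs have a common starting point in the results of \cite{tnq1} stated as Theorem \ref{thm:adams}. These concern only the homotopy category and the abelian category, and \cite{GS} uses them to recognize cells and to construct its model structure. Beyond this we use standard equivariant homotopy theory and general facts about $\infty$-categories and model categories. We use no result of \cite{GS}. The price is that our zig-zag is less explicit than theirs.

Two ideas are borrowed. The principle that a lift of a grading automorphism implies formality is due to Sullivan \cite[Theorem 12.7]{Sullivan}, and is inspired by Deligne's theory of weights. Categorical versions were developed by Cirici and Horel \cite{CH}; see also \cite{EH}. The idea of comparing homotopy theories through a functorial realization of injectives comes from Bousfield \cite{Bousfield}, Franke \cite{Franke} and Patchkoria and Pstr\k{a}gowski \cite{PP}. In \cite{PP} the realization comes from a splitting of the abelian category of finite order, and it gives an equivalence of truncated homotopy categories. The contribution of the present paper is to construct $\psi$, and to use it to obtain a realization that needs no truncation.

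\subsection{Conventions}
Subgroups are closed, cohomology has rational coefficients, and $BG/H$ means $B(G/H)$. Degrees are homological, so that $H^n$ lies in degree $-n$. The family of finite subgroups of $G$ is $\cF$. For connected $L$, the family of finite subgroups of $G/L$ is $\cF/L$, and we identify its members with the subgroups of $G$ having identity component $L$.

The model category $G$-spectra$/\Q$ is that of orthogonal $G$-spectra with the rational stable model structure \cite{MM,Barnes}; any Quillen equivalent model would serve. Its underlying $\infty$-category is written $\Sp^G_\Q$, and all $G$-spectra are rationalized. We write $DX$ for the function spectrum $F(X,S^0)$. In a stable $\infty$-category, $\map(X,Y)$ is the mapping spectrum and $[X,Y]=\pi_0\map(X,Y)$. A \emph{tensor functor} is a colimit preserving symmetric monoidal functor between presentably symmetric monoidal $\infty$-categories.

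\subsection{Organization of the paper}
Section \ref{sec:standard} recalls $\cA(G)$ and states what we need from \cite{tnq1}. Sections \ref{sec:power} and \ref{sec:weights} contain the equivariant part of the proof. Section \ref{sec:splittings} is about stable $\infty$-categories in general, and may be read independently. Section \ref{sec:models} constructs the model structure and proves the theorem.

\section{The standard model}\label{sec:standard}

This section describes the category $\cA(G)$ and the homology theory $\piA$ of \cite{tnq1}. We use the equivalent presentation by pairs of subgroups given in \cite[Section 5]{tnq2}.

\subsection{The abelian category}
Let $P$ be the set of pairs $(L,K)$ of connected subgroups with $L\subseteq K$. We order it by setting $(L,K)\leq(L',K')$ when $L'\subseteq L$ and $K\subseteq K'$. Put
$$\cO_{\cF/L}=\prod_{H\in\cF/L}H^*(BG/H)\qquad\mbox{and}\qquad R(L,K)=\cE_{K/L}^{-1}\cO_{\cF/L}.$$
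The localization inverts the Euler classes of the characters $\alpha$ of $G/L$ which are non-trivial on $K$. To invert the Euler class of $\alpha$ means to invert $c_1(\alpha)$ in the product of the factors with $H\subseteq\ker\alpha$, leaving the product of the other factors unchanged. Inflation and localization make $R$ into a $P$-diagram of graded rings.

\begin{defn}
The category $\cA(G)$ consists of the graded modules $M$ over the diagram $R$ for which
$$R(w)\otimes_{R(v)}M(v)\lra M(w)$$
is an isomorphism whenever $v\leq w$. Its shift functor is written $\Sigma$. An object of $d\cA(G)$ is an object of $\cA(G)$ with an endomorphism $d$ of degree $-1$ such that $d^2=0$.
\end{defn}

\begin{lemma}\label{lem:groth}
The category $\cA(G)$ is a Grothendieck abelian category, in which kernels and colimits are formed objectwise.
\end{lemma}

\begin{proof}
Since $H^*(BG/L)$ is finite dimensional in each degree, $\cO_{\cF/L}\cong H^*(BG/L)\otimes\Q^{\cF/L}$. Inflation is thus the tensor product of a polynomial extension with a map out of the von Neumann regular ring $\Q^{\cF/L}$, so it is flat. Hence all the maps $R(v)\to R(w)$ are flat, and $\cA(G)$ is closed under objectwise kernels as well as colimits. Finally, it is locally presentable, being a limit of module categories along left adjoints \cite[5.5.3.13]{HTT}.
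\end{proof}

\subsection{The homology theory}
For the rest of this section we work in the homotopy category. For connected $K$, the space $\SV{K}=\bigcup_{V^K=0}S^V$ is the cofibre of $E\cH_+\to S^0$, where $\cH$ is the family of subgroups not containing $K$. Put
$$D_L=\infl_{G/L}^G(DE\cF/L_+)\qquad\mbox{and}\qquad\Rt(L,K)=\SV{K}\sm D_L.$$
The inclusions $\SV{K}\to\SV{K'}$ and the maps $D_L\to D_{L'}$ induced by $E\cF/L'\to E\cF/L$ make $\Rt$ into a $P$-diagram of rings in the homotopy category. The homology theory is given by
$$\piA(X)(v)=\pi^G_*(\Rt(v)\sm X).$$
We will need to know that this structure is determined by the unit maps.

\begin{lemma}\label{lem:unique}
Suppose $(L,K)\leq(L',K')$.

(i) Each of the following is the only map under $S^0$ with its source and target: the products of $\SV{K}$ and of $DE\cF_+$, the map $\SV{K}\to\SV{K'}$, and the map $D_L\to\Rt(L',L')$.

(ii) The structure map is the only lower horizontal map making the following square commute.
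$$\begin{CD}
D_L@>>>\Rt(L',L')\\
@VVV@VVV\\
\Rt(L,K)@>>>\Rt(L',K')
\end{CD}$$
\end{lemma}

\begin{proof}
The fibre of $Y\to\SV{K}\sm Y$ is built from cells $G/H_+$ with $H\not\supseteq K$, and $\SV{K'}$ is $H$-contractible for these $H$. Hence any map $Y\to\SV{K'}\sm Z$ extends uniquely over $\SV{K}\sm Y$. This proves (ii) and the statements about $\SV{K}$.

Next, the functor $[-,DE\cF_+]$ inverts any map which is an equivalence on restriction to each finite subgroup. The unit of $DE\cF_+$ is such a map, and this proves the statement about its product. Finally,
$$[Y,\Rt(L',L')]^G\cong[\Phi^{L'}Y,DE\cF/L'_+]^{G/L'},$$
where $\Phi^{L'}$ denotes geometric fixed points, and $\Phi^{L'}D_L$ is the inflation of $DE\cF/L_+$ to $G/L'$. Its unit is an equivalence on restriction to each finite subgroup of $G/L'$, since these have finite image in $G/L$. This proves the remaining statement.
\end{proof}

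\subsection{Adams resolutions}
For a finite subgroup $F$, let
$$\Phi_F:\Sp^G_\Q\lra\Fun(BG/F,\Sp_\Q)$$
be the tensor functor which takes geometric $F$-fixed points and retains the underlying spectrum with its action of $G/F$. It takes the unit $\eta:S^0\to DE\cF_+$ to an equivalence. An element $a\in\pi^G_n(DE\cF_+)$ therefore gives an endomorphism of degree $n$ of the constant functor $S^0$, that is, a class
$$a_F=\Phi_F(\eta)^{-1}\circ\Phi_F(a)\in H^{-n}(BG/F).$$

\begin{thm}[Greenlees \cite{tnq1}]\label{thm:adams}
The map $a\mapsto(a_F)_F$ is an isomorphism $\pi^G_*(DE\cF_+)\cong\cO_\cF$. These isomorphisms for the groups $G/L$ extend to an isomorphism $\pi^G_*(\Rt)\cong R$, and $\piA$ is a homology theory with values in $\cA(G)$. It has the following properties.
\begin{enumerate}
\item If $\piA(X)=0$ then $X\simeq0$.
\item Every object of $\cA(G)$ embeds in an injective of the form $\piA(J)$, where $J$ is a $G$-spectrum for which
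$$\piA:[X,J]\lra\Hom_{\cA(G)}(\piA(X),\piA(J))$$
is bijective for all $X$.
\item Every object of $\cA(G)$ has injective dimension at most $2r$.
\end{enumerate}
\end{thm}

The opening statements are \cite[1.5, 1.6]{tnq1}. The first of them comes from the splitting $E\cF_+\simeq\bigvee_FE\langle F\rangle$ by geometric isotropy, since $\Phi^F$ identifies $[E\langle F\rangle,S^0]^G_*$ with $[EG/F_+,S^0]^{G/F}_*$. Property (3) is \cite[5.3]{tnq1}. Properties (1) and (2) are the facts from which the Adams spectral sequence \cite[9.1]{tnq1} is constructed; see the summary in \cite[Section 1]{tnq1}, and \cite[5.2, 10.2]{tnq1} for the injectives.

\part{A symmetry of rational $G$-spectra}

\section{The power operation}\label{sec:power}

We first construct the self-equivalence $\psi$ on presheaves over the orbit category. A universal property then extends it to $G$-spectra.

\subsection{Powers in the orbit category}
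Let $\Orb_G$ be the topological category of orbits $G/H$. The space of maps $G/K\to G/H$ is the torus $G/H$ if $K\subseteq H$, and is empty otherwise. Composition is induced by multiplication in $G$. Since $G$ is abelian, there is a continuous functor
$$p:\Orb_G\lra\Orb_G$$
which is the identity on objects and takes the morphism $gH$ to $g^4H$. We choose the exponent $4$ because it has a rational square root.

By Elmendorf's theorem, $G$-spaces are presheaves of spaces on $\Orb_G$. Let
$$\cN_G=\Fun(\Orb_G^{\op},\Sp_\Q),$$
with the objectwise smash product. We view a based $G$-space $X$ as the object of $\cN_G$ whose value at $G/H$ is the rational suspension spectrum of $X^H$. Restriction along $p$ is a tensor functor $p^*:\cN_G\to\cN_G$. It keeps each $X^H$, and makes $G/H$ act on it through the fourth power map. It should not be confused with restriction along the homomorphism $g\mapsto g^4$ of $G$, which changes the isotropy groups.

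\begin{lemma}\label{lem:p}
(i) The functor $p^*:\cN_G\to\cN_G$ is an equivalence.

(ii) For each representation $V$ we have $p^*S^V\simeq S^V$.

(iii) For each family $\cH$ of subgroups we have $p^*E\cH_+\simeq E\cH_+$ over $S^0$.
\end{lemma}

\begin{proof}
The left adjoint $p_!$ takes the representable object $G/H_+$ to itself. At $G/K$, the unit $G/H_+\to p^*G/H_+$ is induced by the fourth power map of the torus $G/H$ if $K\subseteq H$, and is $0\to0$ otherwise. It is therefore a rational equivalence. The objects $G/H_+$ generate $\cN_G$, and both functors preserve colimits, so the unit is an equivalence on every object. Since $p$ is surjective on objects, $p^*$ is conservative. This proves (i).

The equivalence $G/H_+\to p^*G/H_+$ comes from a map of presheaves of unbased spaces, so it is a map over $S^0$. For a non-trivial character $\alpha$, the sphere $S^\alpha$ is the cofibre of $(G/\ker\alpha)_+\to S^0$, and hence $p^*S^\alpha\simeq S^\alpha$. Every $S^V$ is a suspension of a smash product of such spheres, which proves (ii).

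The presheaf $E\cH$ is the subobject of the terminal presheaf which is non-empty exactly at the orbits $G/H$ with $H\in\cH$. Since $p$ fixes objects, (iii) follows.
\end{proof}

\subsection{Extension to $G$-spectra}
The suspension spectrum functor is the universal tensor functor out of based $G$-spaces which makes the representation spheres invertible \cite[Corollary C.7]{GM}; see \cite[Section 2.1]{Robalo} for the general construction. Tensoring with $\Sp_\Q$, we obtain a tensor functor $i:\cN_G\to\Sp^G_\Q$ with the following property.
\begin{quote}
(U) For each presentably symmetric monoidal $\infty$-category $\cB$, composition with $i$ identifies the space of tensor functors $\Sp^G_\Q\to\cB$ with the space of those tensor functors $\cN_G\to\cB$ which take every $S^V$ to an invertible object.
\end{quote}

\begin{prop}\label{prop:psi}
For each torus $G$ there is a tensor equivalence $\psi:\Sp^G_\Q\to\Sp^G_\Q$, and these have the following properties.
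\begin{enumerate}
\item For each family $\cH$ we have $\psi E\cH_+\simeq E\cH_+$ over $S^0$.
\item For each subgroup $L$ we have $\psi\circ\infl_{G/L}^G\simeq\infl_{G/L}^G\circ\psi$ as tensor functors.
\item For each finite subgroup $F$ we have $\Phi_F\circ\psi\simeq m^*\circ\Phi_F$ as tensor functors, where $m$ is the self-map of $BG/F$ induced by the fourth power map.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{lem:p} and (U), there is a tensor functor $\psi$ with $\psi i\simeq ip^*$. The inverse of $p^*$ extends in the same way, and by (U) its extension is inverse to $\psi$. Part (1) follows from Lemma \ref{lem:p} (iii).

By (U), it is enough to prove (2) and (3) after composing with $i$. On presheaves, inflation is restriction along the functor $\Orb_G\to\Orb_{G/L}$ taking $G/H$ to $G/HL$, and this functor commutes with $p$. Similarly, $\Phi_Fi$ is restriction to the full subcategory $BG/F$ of $\Orb_G^{\op}$ on the object $G/F$, and $p$ restricts to $m$ on this subcategory.
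\end{proof}

\section{Weights}\label{sec:weights}

We now calculate the effect of $\psi$ on $\piA$. The whole calculation takes place in the homotopy category.

\subsection{The coefficient rings}

\begin{lemma}\label{lem:coeff}
There is an isomorphism $\epsilon:\psi\Rt\to\Rt$ of $P$-diagrams of rings in the homotopy category such that
$$\epsilon\circ\psi(a)=2^{-n}a\qquad\mbox{for all }a\in\pi^G_n(\Rt(v)).$$
\end{lemma}

\begin{proof}
Taking cofibres in Proposition \ref{prop:psi} (1) gives equivalences $\gamma_K:\psi\SV{K}\to\SV{K}$ under $S^0$. A tensor equivalence preserves function spectra, so taking duals gives an equivalence $\delta:\psi DE\cF_+\to DE\cF_+$ under $S^0$. These are ring maps by Lemma \ref{lem:unique} (i). Inflating the map $\delta$ for the group $G/L$ and using Proposition \ref{prop:psi} (2), we obtain an isomorphism of rings $\delta_L:\psi D_L\to D_L$. We define $\epsilon$ at $(L,K)$ to be $\gamma_K\sm\delta_L$.

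Apply $\psi$ to the square of Lemma \ref{lem:unique} (ii), and identify its corners with the original ones using $\delta_L$ and $\epsilon$. By Part (i) of that lemma, the top map and the two vertical maps are unchanged. By Part (ii), so is the bottom map. Hence $\epsilon$ is a map of diagrams.

Now let $a\in\pi^G_n(DE\cF_+)$. Since $\delta\circ\psi(\eta)=\eta$, Proposition \ref{prop:psi} (3) gives
$$(\delta\circ\psi a)_F=\Phi_F(\psi\eta)^{-1}\circ\Phi_F(\psi a)=m^*(a_F).$$
The ring $H^*(BG/F)$ is generated by $H^2$, on which $m^*$ is multiplication by $4$. Thus $m^*(a_F)=2^{-n}a_F$ for all $F$, and so $\delta\circ\psi a=2^{-n}a$ by Theorem \ref{thm:adams}.

Applying this to $G/L$ and inflating, we see that the ring automorphisms $a\mapsto\epsilon\circ\psi(a)$ and $a\mapsto2^{-|a|}a$ of $R(L,K)$ agree on the image of $\cO_{\cF/L}$. Since $R(L,K)$ is a localization of that ring, they are equal.
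\end{proof}

\subsection{The weight isomorphism}

\begin{prop}\label{prop:theta}
There is a natural isomorphism $\theta_X:\piA(X)\to\piA(\psi X)$ in $\cA(G)$ with
$$\theta_{\Sigma X}=2\,\Sigma\theta_X.$$
\end{prop}

\begin{proof}
For $x:S^n\to\Rt(v)\sm X$, let $t(x)$ be the composite
$$S^n\simeq\psi S^n\stackrel{\psi x}{\lra}\psi\Rt(v)\sm\psi X\stackrel{\epsilon\sm1}{\lra}\Rt(v)\sm\psi X.$$
Since $\psi$ is an exact tensor equivalence and $\epsilon$ is an isomorphism of diagrams, $t$ is a natural isomorphism of $P$-diagrams of graded vector spaces which commutes with suspension. By Lemma \ref{lem:coeff} we have $t(ax)=2^{-|a|}a\,t(x)$ for $a\in R(v)$. Define $\theta_X(x)=2^{|x|}t(x)$. Then
$$\theta_X(ax)=2^{|a|+|x|}\,2^{-|a|}\,a\,t(x)=a\,\theta_X(x),$$
so $\theta_X$ is an isomorphism of $R$-modules. Suspension raises $|x|$ by one, and this gives the factor of $2$.
\end{proof}

\subsection{The case of rank 1}
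For the circle group, $\cO_\cF=\prod_F\Q[c]$ with $c$ in degree $-2$, and $\piA(X)$ is a module over the diagram
$$\cO_\cF\lra\cE_G^{-1}\cO_\cF\longleftarrow\Q.$$
The module $\piA(\psi X)$ has the same graded vector spaces and structure maps, but the action of $c$ is divided by $4$. Rescaling degree $n$ by $2^n$ compensates for this. The functor $\psi$ fixes the cells $G/H_+$, but it does not fix the maps between them. For instance, the identification $G_+\simeq\psi G_+$ of Lemma \ref{lem:p} has degree $4$ on the top cell, so under this identification $\psi$ divides the transfer $S^1\to G_+$ by $4$.

\part{From weights to algebra}

\section{Splittings of homology theories}\label{sec:splittings}

In this section we show that a stable $\infty$-category with finite Adams resolutions and a symmetry like $\psi$ is determined by the target of its homology theory.

\subsection{Terminology}
Let $\cC$ be a stable $\infty$-category with countable sums. Let $\cA$ be an abelian category with an automorphism $\Sigma$, and let $\cI\subseteq\cA$ be the full subcategory of injectives. A \emph{homology theory} is an additive functor $h:\cC\to\cA$ which takes cofibre sequences to exact sequences, together with a natural isomorphism $h\Sigma\cong\Sigma h$.

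\begin{defn}\label{defn:finite}
We say that $h$ \emph{has finite Adams resolutions} if the following hold.
\begin{enumerate}
\item If $hX=0$ then $X\simeq0$.
\item Every object of $\cA$ embeds in an injective $hJ$, where $h:[X,J]\to\Hom(hX,hJ)$ is bijective for all $X$.
\item Every object of $\cA$ has finite injective dimension.
\end{enumerate}
A \emph{splitting} of $h$ is a functor of $\infty$-categories $\beta:\cI\to\cC$ for which there are a natural isomorphism $h\beta I\cong I$ and a natural equivalence $\beta\Sigma\simeq\Sigma\beta$.
\end{defn}

In the language of \cite{PP}, Conditions (1) and (2) say that $h$ is conservative and adapted. We call an object $J$ of $\cC$ \emph{injective} if $hJ$ is injective. The next lemma is standard.

\begin{lemma}\label{lem:inj}
Suppose that $h$ has finite Adams resolutions.

(i) Every injective of $\cA$ is isomorphic to $hJ$ for some $J$.

(ii) If $J$ is injective then $h:[X,J]\to\Hom(hX,hJ)$ is bijective for all $X$.

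(iii) The smallest stable subcategory of $\cC$ containing the injectives is $\cC$.
\end{lemma}

\begin{proof}
An injective $I$ is a summand of some $hJ_0$ as in Condition (2). The corresponding idempotent lifts to an idempotent in $[J_0,J_0]$, which splits because $\cC$ has countable sums. This gives a retract $J_I$ of $J_0$ with $hJ_I\cong I$, and (ii) holds for $J_I$. For any other $J$ with $hJ\cong I$, this isomorphism lifts to a map $J\to J_I$, which is an equivalence by Condition (1). This proves (i) and (ii).

If $hX$ has injective dimension $n>0$, we realize an embedding of $hX$ in an injective by a map $X\to J$. The homology of its cofibre is $hJ/hX$, which has injective dimension $n-1$. Part (iii) follows by induction.
\end{proof}

We will use the following construction twice. For an exact endofunctor $T$ of a stable $\infty$-category $\cB$, let $\cB^T$ be the equalizer of $T$ and the identity. Its objects are pairs $(X,u)$, where $u:X\to TX$ is an equivalence. It is stable, the forgetful functor to $\cB$ is exact and conservative, and there are fibre sequences
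\begin{equation}\label{eq:fix}
\map_{\cB^T}((X,u),(X',u'))\lra\map_\cB(X,X')\xrightarrow{\;1-T_\sharp\;}\map_\cB(X,X'),
\end{equation}
where $T_\sharp(f)=(u')^{-1}\circ T(f)\circ u$. See \cite[Proposition II.1.5]{NS}.

\subsection{Weights give a splitting}\label{subsec:existence}

\begin{prop}\label{prop:split}
Suppose that $h$ has finite Adams resolutions and that the groups $[X,Y]$ in $\cC$ are rational vector spaces. Suppose given an exact functor $\psi:\cC\to\cC$ and a natural isomorphism $\theta_X:hX\to h\psi X$ with $\theta_{\Sigma X}=2\,\Sigma\theta_X$. Then $h$ has a splitting.
\end{prop}

\begin{proof}
Let $\cP\subseteq\cC^\psi$ be the full subcategory of pairs $(J,u)$ with $J$ injective and $h(u)=\theta_J$. We claim that $(J,u)\mapsto hJ$ is an equivalence from $\cP$ to the ordinary category $\cI$.

If $J$ is injective then so is $\psi J$. By Lemma \ref{lem:inj} (ii), $\theta_J$ is induced by a map $u:J\to\psi J$, and $u$ is an equivalence by Condition (1). In view of Lemma \ref{lem:inj} (i), the functor is essentially surjective.

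Now take $(J,u)$ and $(J',u')$ in $\cP$ and a map $f:\Sigma^nJ\to J'$ with $n\geq0$. By naturality of $\theta$,
$$2^nh(\psi_\sharp f)=\theta_{J'}^{-1}\circ h(\psi f)\circ2^n\Sigma^n\theta_J=\theta_{J'}^{-1}\circ h(\psi f)\circ\theta_{\Sigma^nJ}=h(f).$$
By Lemma \ref{lem:inj} (ii), it follows that $1-\psi_\sharp$ acts on $\pi_n\map(J,J')$ as $1-2^{-n}$. This is zero for $n=0$ and invertible for $n>0$. The long exact sequence of \eqref{eq:fix} now gives
$$\pi_n\map_{\cC^\psi}((J,u),(J',u'))\cong
\begin{cases}
[J,J']\cong\Hom(hJ,hJ')&\mbox{if }n=0,\\
0&\mbox{if }n>0.
\end{cases}$$
The functor is therefore an equivalence on mapping spaces, and the claim is proved.

Let $\beta$ be the composite $\cI\simeq\cP\to\cC$, so that $h\beta I\cong I$ naturally. Twice the canonical map $\Sigma\psi\to\psi\Sigma$ is again a natural equivalence. It lifts $\Sigma$ to an endofunctor of $\cC^\psi$, given on objects by $(X,u)\mapsto(\Sigma X,2\,\Sigma u)$. This endofunctor preserves $\cP$ because $2\,\Sigma\theta_J=\theta_{\Sigma J}$, and it corresponds to $\Sigma$ on $\cI$ because $h\Sigma\cong\Sigma h$. Hence $\beta\Sigma\simeq\Sigma\beta$.
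\end{proof}

\subsection{Rigidity}\label{subsec:rigidity}
A splitting lets us embed $\cC$, by a Morita argument, in an $\infty$-category that depends only on $\cA$.

\begin{prop}\label{prop:rigid}
Let $h:\cC\to\cA$ and $h':\cC'\to\cA$ be homology theories with finite Adams resolutions, each of which has a splitting. Then there is an equivalence $\Lambda:\cC\to\cC'$ with $h'\Lambda\cong h$.
\end{prop}

\begin{proof}
We work in a universe in which $\cI$ is small. Let $\cM$ be the stable $\infty$-category of functors from $\cI^{\op}$ to spectra which preserve finite products. It has a self-equivalence $\tau$ defined by
$$(\tau N)(I)=\Sigma N(\Sigma I).$$
Let $r_I\in\cM$ take $I'$ to the Eilenberg--Mac~Lane spectrum of $\Hom(I',I)$. On an additive category, a product preserving functor to spaces lifts uniquely to connective spectra \cite[Section 2]{GGN}. The Yoneda lemma therefore gives $\map_\cM(r_I,N)\simeq N(I)$.

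Let $\beta$ be a splitting of $h$. For $X$ in $\cC$, the functor $\map(\beta(-),X)$ lies in $\cM$, since $\beta$ preserves finite sums by Condition (1). The natural equivalences
$$\map(\beta I,X)\simeq\Sigma\,\map(\Sigma\beta I,X)\simeq\Sigma\,\map(\beta\Sigma I,X)$$
make it an object of $\cM^\tau$. We obtain an exact functor $y:\cC\to\cM^\tau$.

We claim that $y\beta I$ corepresents evaluation at $I$. More precisely, for each $(N,\nu)$ in $\cM^\tau$, evaluation on the identity of $\beta I$ is an equivalence
\begin{equation}\label{eq:corep}
\map_{\cM^\tau}(y\beta I,(N,\nu))\stackrel{\simeq}{\lra}N(I).
\end{equation}
To see this, write $y\beta I=(Y,\mu)$. The identity of $\beta I$ gives a map $\iota_0:r_I\to Y$, which is an isomorphism on $\pi_0$ by Lemma \ref{lem:inj} (ii). Define $\iota_n:\tau^nr_I\to Y$ for all $n\in\Z$ by the relation $\iota_{n+1}=\mu^{-1}\circ\tau(\iota_n)$. The homotopy of $\tau^nr_I$ is concentrated in degree $n$, and $\iota_n$ is an isomorphism on $\pi_n$. Together these maps give an equivalence $\bigoplus_n\tau^nr_I\simeq Y$, so that
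$$\pi_*\map_\cM(Y,N)\cong\prod_{n\in\Z}\pi_*\map_\cM(\tau^nr_I,N).$$
The bijections $g\mapsto\nu^{-1}\circ\tau(g)$ identify each factor with the next, and hence all of them with $\pi_*N(I)$. Since
$$\tau_\sharp(f)\circ\iota_{n+1}=\nu^{-1}\circ\tau(f\circ\iota_n),$$
the operator $\tau_\sharp$ becomes the shift on $\prod_{\Z}\pi_*N(I)$. Thus $1-\tau_\sharp$ is surjective, and its kernel consists of the constant sequences. By \eqref{eq:fix}, this proves \eqref{eq:corep}.

Now take $(N,\nu)=yX$. The composite of $y:\map(\beta I,X)\to\map(y\beta I,yX)$ with \eqref{eq:corep} is the identity, so $y$ is an equivalence on maps out of $\beta I$. By Lemma \ref{lem:inj}, every injective of $\cC$ is equivalent to some $\beta I$, and these objects generate $\cC$ as a stable subcategory. Hence $y$ is fully faithful. Its essential image is the stable subcategory of $\cM^\tau$ generated by the objects corepresenting the evaluation functors.

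This description of the image does not involve $\cC$. A splitting $\beta'$ of $h'$ therefore gives an embedding $y'$ with the same essential image, and we take $\Lambda=(y')^{-1}y$.

Finally, \eqref{eq:corep} is natural in $I$ on homotopy groups, so $\Lambda\beta I\cong\beta'I$ naturally in the homotopy category. This gives isomorphisms
$$\Hom(hX,I)\cong[X,\beta I]\cong[\Lambda X,\beta'I]\cong\Hom(h'\Lambda X,I),$$
natural in $X$ and $I$. Every object of $\cA$ is the kernel of a map between injectives, so they are induced by a unique natural isomorphism $h'\Lambda X\cong hX$.
\end{proof}

\section{The model structure and the Quillen equivalence}\label{sec:models}

It remains to check that $d\cA(G)$ satisfies the hypotheses of Proposition \ref{prop:rigid}, and to express the conclusion in terms of model categories.

\subsection{The injective model structure}
The construction is the usual one for chain complexes in a Grothendieck category \cite{Beke}. For $M$ in $d\cA(G)$, let $CM$ be the mapping cone of the identity. It is acyclic, and there is a natural exact sequence
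\begin{equation}\label{eq:cone}
0\lra M\lra CM\lra\Sigma M\lra0.
\end{equation}

\begin{prop}\label{prop:model}
The monomorphisms and the homology isomorphisms are the cofibrations and the weak equivalences of a combinatorial model structure on $d\cA(G)$.
\end{prop}

\begin{proof}
We use Smith's theorem in the following form \cite[Section 1]{Beke}. Suppose given a set $S$ of maps in a locally presentable category, and let $W$ be the class of maps inverted by an accessible functor. Suppose that $W\cap\mathrm{cof}(S)$ is closed under pushouts and transfinite composites, and that $W$ contains every map with the right lifting property against $S$. Then $\mathrm{cof}(S)$ and $W$ are the cofibrations and weak equivalences of a combinatorial model structure.

By Lemma \ref{lem:groth}, $d\cA(G)$ is a Grothendieck category; it is generated by the shifts of the cones on generators of $\cA(G)$. Its monomorphisms are therefore of the form $\mathrm{cof}(S)$ for a set $S$ \cite[Section 1]{Beke}. Homology preserves filtered colimits, so it is accessible. The monomorphisms in $W$ are those with acyclic cokernel, and these are closed under pushouts and transfinite composites. A map with the right lifting property against all monomorphisms is a split epimorphism whose kernel is injective in $d\cA(G)$. By \eqref{eq:cone} the kernel is a retract of its cone, so it is acyclic and the map lies in $W$.
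\end{proof}

Let $\cD$ be the underlying $\infty$-category of this model category.

\begin{prop}\label{prop:alg}
The $\infty$-category $\cD$ is stable. Homology $H_*:\cD\to\cA(G)$ is a homology theory with finite Adams resolutions and a splitting.
\end{prop}

\begin{proof}
Every object is cofibrant, so the cofibre sequences are represented by short exact sequences. By \eqref{eq:cone}, the suspension of $\cD$ is naturally equivalent to the shift $\Sigma$, which is invertible. Hence $\cD$ is stable and $H_*$ is a homology theory. In Definition \ref{defn:finite}, Condition (1) is clear and Condition (3) is Theorem \ref{thm:adams} (3).

Let $I$ be an injective of $\cA(G)$, and let $\beta I$ denote $I$ with the zero differential. A map $M\to\beta I$ is the same as a map $M/dM\to I$ in $\cA(G)$. If $M\to N$ is an acyclic cofibration then $M/dM\to N/dN$ is a monomorphism, because an element of $M$ which bounds in $N$ is a cycle and so already bounds in $M$. Hence $\beta I$ is fibrant. Using the standard cylinder, we find that $[M,\beta I]$ is the group of chain homotopy classes of maps. Since $\Hom(-,I)$ is exact, this group is $\Hom(H_*M,I)$. As $\cA(G)$ has enough injectives, Condition (2) follows.

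Finally, the functor $\beta:\cI\to d\cA(G)\to\cD$ commutes with the shift and has $H_*\beta I=I$, so it is a splitting.
\end{proof}

\subsection{Proof of the classification theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The model structure is given by Proposition \ref{prop:model}. By Theorem \ref{thm:adams}, the homology theory $\piA$ has finite Adams resolutions. By Propositions \ref{prop:theta} and \ref{prop:split}, it has a splitting. Propositions \ref{prop:alg} and \ref{prop:rigid} now give an equivalence of stable $\infty$-categories
$$\Lambda:\Sp^G_\Q\stackrel{\simeq}{\lra}\cD\qquad\mbox{with}\qquad H_*\Lambda\cong\piA.$$
Passing to homotopy categories gives the triangulated equivalence.

Two combinatorial model categories with equivalent underlying $\infty$-categories are joined by a zig-zag of Quillen equivalences. Indeed, each is Quillen equivalent to a simplicial combinatorial one \cite{Dugger}, and for these the statement is \cite[A.3.7.6, A.3.7.7]{HTT}. We know that $d\cA(G)$ is combinatorial. The model category $G$-spectra$/\Q$ is stable, proper, cofibrantly generated and topological (hence simplicial), with compact generators $G/H_+$ \cite{MM,Barnes}. By \cite[Theorem 3.3.3]{SS}, such a model category is Quillen equivalent to the modules over a small category enriched in symmetric spectra of simplicial sets, and these form a combinatorial model category. We conclude that
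$$\mbox{$G$-spectra}/\Q\;\simeq_Q\;d\cA(G),$$
as required.
\end{proof}

\end{document}
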